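\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithmic,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\B}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pred}[1]{\mathrm{#1}}

\title{Undecidable convex hulls in the affine building of $SL_d$}
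\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how hard it is to compute the smallest convex subcomplex containing finitely many vertices of the affine building of $SL_d(K)$. For $K=\mathbb C((t))$ and large $d$, there are three vertices whose convex hull has undecidable membership problem. For $K=\Q_p$, membership is EXPTIME-complete, already for a fixed $d$ and a fixed number of vertices. In terms of linear algebra, no algorithm decides which subspaces of $\Q^d$ arise from three given flags by sums and intersections. In contrast, we show that every infinite hull contains an infinite projective plane, and we deduce an algorithm that recognizes and computes the finite hulls in residue characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Convex subcomplexes are basic objects in the theory of buildings. They include apartments, residues, and the fixed sets of type-preserving groups of automorphisms \cite{AB}. In the affine building $\B_d$ of $SL_d(K)$, where $K$ is a discretely valued field, the vertices are classes of lattices in $K^d$, and convexity means closure under both intersections and sums of lattices.

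Each of these two operations is well understood when used alone. The closure of a finite set under intersections is the \emph{min-convex hull} of Faltings \cite{F}, which appears in the study of Mustafin varieties \cite{CHSW} and of webs \cite{A}. Its dual is the \emph{max-convex hull}. Joswig, Sturmfels, and Yu \cite{JSY} identified both with tropical polytopes, and Zhang \cite{Z} gave an algorithm that finds these polytopes in a number of steps bounded in terms of $d$ and the number of vertices. For convexity in the classical sense, the methods of \cite{JSY} reach the convex sets that lie in one apartment, and Kashyap, Kaveh, Manon, and Tsvelikhovskiy \cite{KKMT} have given a Helly criterion for lying in one apartment. General hulls cannot be read off one apartment at a time, as \cite[Example 5.4]{LW} illustrates in another type. To our knowledge, neither an algorithm for them nor a lower bound was known.

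We settle the complexity of this problem for large $d$. Suppose that the residue field is not algebraic over a finite field. Then for every $d\ge 30$ some finite set of vertices of $\B_d$ has a convex hull with undecidable membership problem (Theorem \ref{undecidable}). For large $d$ three chambers suffice, and over fields such as $\mathbb C((t))$ so do three vertices (Theorem \ref{triangles}). The number three is optimal, since two simplices lie in an apartment. Over $\Q_p$ and $\F_q((t))$ the hulls are finite, but membership is EXPTIME-complete with both $d$ and the number of vertices fixed (Theorem \ref{exptime}). So, unconditionally, there is no polynomial-time membership test. On the positive side, we find the form that Faltings's finiteness theorem takes for classical convexity: the only obstruction to finiteness is an infinite projective plane (Theorem \ref{finite}). Over $\Q(t)$ this makes finiteness decidable, although membership is not.

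The closest earlier undecidability results concern modular lattices given by generators and relations. They are the unsolvability of the word problem \cite{Hut,L,Fr} and of the finiteness problem \cite{He}, and they involve spaces of unbounded dimension. In our setting the dimension is fixed and the generators are explicit subspaces, so the word problem is solved by Gaussian elimination. Our construction rests on \emph{transverse sets}, a notion from additive combinatorics. Bienvenu, Gonz\'alez-S\'anchez, and Mart\'inez \cite{BGM} observed that transverse sets with one-dimensional fibers need not be cut out by bilinear equations. We use this freedom to store the history of a computation.

The paper is organized as follows. Section \ref{prelim} recalls convexity in $\B_d$ and relates it to transverse sets. Section \ref{finite-section} treats finite hulls. In Section \ref{networks} we set up a model of computation, and in Section \ref{hard} we simulate it by convex hulls. Section \ref{triangle-section} reduces the number of generators to three.

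\section{Preliminaries}\label{prelim}

\subsection{Convex hulls}

Let $R$ be the valuation ring of $K$, with uniformizer $\pi$ and residue field $k$. A \emph{lattice} is a free $R$-submodule of $K^d$ of rank $d$. The vertices of $\B_d$ are the classes $[\Lambda]$ of lattices up to scaling, and the simplices come from chains $\pi\Lambda_0\subseteq\Lambda_r\subseteq\dots\subseteq\Lambda_0$. A \emph{chamber} is a maximal simplex. The lattices satisfy the modular law; see \cite{Hi} for a treatment of $\B_d$ from this point of view.

\begin{definition}
A set of vertices is \emph{convex} if the set of all its representatives is closed under sums and intersections. We write $\conv(\Lambda_1,\dots,\Lambda_s)$ for the smallest convex set containing the classes $[\Lambda_i]$.
\end{definition}

In \cite{Z} the same words and notation refer to intersections only. Our definition agrees with the geometric one by the following folklore fact.

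\begin{prop}
The convex sets are the vertex sets of the geodesically convex subcomplexes of $\B_d$.
\end{prop}
\begin{proof}
Any two simplices lie in an apartment, and apartments are convex in both senses, so we may work in one apartment. Its lattices are indexed by $u\in\Z^d$, and sum and intersection become coordinatewise minimum and maximum. Its convex subcomplexes are the intersections of half-apartments $u_i-u_j\le c$ with $c\in\Z$, and these are closed under both operations. Conversely, let $C\ne\emptyset$ be convex, and let $u\in\Z^d$ lie in every half-apartment containing $C$. For all $i,j$ some $p^{ij}$ representing a vertex of $C$ has $p^{ij}_i=u_i$ and $p^{ij}_j\le u_j$. Then $u=\max_i\min_jp^{ij}$ lies in $C$.
\end{proof}

For a subspace $U\subseteq k^d$, let $\Lambda_U$ be its preimage in $R^d$. For a family $\mathcal U$ of subspaces, let $\langle\mathcal U\rangle$ be the closure of $\mathcal U\cup\{0,k^d\}$ under sums and intersections. This closure commutes with extension of the field.

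\begin{lemma}\label{ball}
\begin{enumerate}[(i)]
\item For any lattice $\Lambda_0$ and any $N\ge0$, the classes of the lattices between $\pi^N\Lambda_0$ and $\Lambda_0$ form a convex set.
\item The convex hull of $R^d$ and the lattices $\Lambda_U$ for $U\in\mathcal U$ is $\{[\Lambda_U]:U\in\langle\mathcal U\rangle\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda,\Lambda'$ lie between $\pi^N\Lambda_0$ and $\Lambda_0$, and let $a\ge0$. Then $\Lambda+\pi^a\Lambda'$ and $\pi^{-a}\Lambda\cap\Lambda'$ lie there too, which proves (i). For $a\ge N$ we have $\pi^a\Lambda'\subseteq\Lambda$. So when $N=1$ only $a=0$ gives new classes, which proves (ii).
\end{proof}

\begin{example}
Let $K=\mathbb C((t))$, and let $\mathcal U$ consist of the coordinate axes of $\mathbb C^3$ and the line through $(1,1,1)$. Then $\langle\mathcal U\rangle$ is the set of all subspaces defined over $\Q$. Thus four vertices of $\B_3$ can have an infinite convex hull, whereas min-convex hulls of finite sets are finite.
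\end{example}

\subsection{Transverse sets}

Throughout, $S$ is a field or a ring $R/\pi^n$, and $\m$ is its maximal ideal. The ideals of $S$ form a chain. A vector in a free module $W$ is \emph{primitive} if it is not in $\m W$; every vector is a multiple of a primitive one. Let $W$ and $Z$ be free $S$-modules of finite rank.

\begin{definition}
A set $T\subseteq W\times Z$ is \emph{transverse} if all its fibers $\{w:(w,h)\in T\}$ and $\{h:(w,h)\in T\}$ are submodules. A \emph{rectangle} $(X,Y)$ is a product $X\times Y$ of submodules of $W$ and $Z$. We write $(X,Y)\le(X',Y')$ if $X\subseteq X'$ and $Y\supseteq Y'$, and we set
\[(X,Y)\vee(X',Y')=(X+X',Y\cap Y'),\qquad (X,Y)\wedge(X',Y')=(X\cap X',Y+Y').\]
A family $\cF$ of rectangles always includes $(0,Z)$ and $(W,0)$, and $\langle\cF\rangle$ is its closure under $\vee$ and $\wedge$.
\end{definition}

The rectangles inside a transverse set are closed under $\vee$ and $\wedge$; they form a bi-ideal in the sense of \cite{GLQ}. Conversely, the union of the rectangles in $\langle\cF\rangle$ is transverse. This proves the following lemma.

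\begin{lemma}\label{smallest}
The union of the rectangles in $\langle\cF\rangle$ is the smallest transverse set containing the rectangles in $\cF$.\qed
\end{lemma}

If $S$ is a field, we identify $(X,Y)$ with the subspace $X\oplus Y^\perp$ of $W\oplus Z^*$. Then $\le$, $\vee$, and $\wedge$ become inclusion, sum, and intersection. If $S=R/\pi^n$, write $W=S^a$ and $Z=S^b$, let $\tilde X\subseteq R^a$ and $\tilde Y\subseteq R^b$ be the preimages of $X$ and $Y$, and put
\[\Lambda(X,Y)=\tilde X\oplus\tilde Y^*\subseteq K^{a+b},\]
where $\tilde Y^*$ is the dual lattice. Again $\vee$ and $\wedge$ become sum and intersection. A convex hull may also rescale its lattices, and the next lemma controls this.

\begin{lemma}\label{lift}
Let $S=R/\pi^n$, and let $\cT\subseteq W\otimes Z$ be such that $T=\{(w,h):w\otimes h\in\cT\}$ is transverse and contains the rectangles in $\cF$. If $[\Lambda(X,Y)]$ lies in the convex hull of $\Lambda(\cF)$, then $X\times Y\subseteq T$.
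\end{lemma}
\begin{proof}
Consider the lattices $L\oplus M^*$, with $L\subseteq K^a$ and $M\subseteq K^b$, such that for all $w\in L$ and $h\in M$ the tensor $w\otimes h$ lies in $R^a\otimes R^b$ and reduces into $\cT$. It suffices to show that they are closed under scaling, sum, and intersection. Scaling replaces $(L,M)$ by $(cL,c^{-1}M)$ and leaves the tensors unchanged. A sum corresponds to $(L+L',M\cap M')$. Let $w\in L$, $w'\in L'$, and $h=ch_0\in M\cap M'$ with $h_0\in R^b\setminus\pi R^b$. Then $cw$ and $cw'$ are integral and reduce into the fiber of $T$ over $h_0$. Hence so does $c(w+w')$. Intersections are symmetric.
\end{proof}

\section{Finite convex hulls}\label{finite-section}

We begin with the hulls that can be computed. Let $s\ge2$, and scale $\Lambda_1,\dots,\Lambda_s$ so that $\pi^N\Lambda_1\subseteq\Lambda_i\subseteq\Lambda_1$. Let $\cL$ be the set of all representatives of $\conv(\Lambda_1,\dots,\Lambda_s)$, ordered by inclusion. Intervals, lengths, and covers are taken in $\cL$. A \emph{line} is an interval of length two with at least three atoms. A \emph{plane} is an interval isomorphic to the poset of flats of a nondegenerate projective plane. Modular lattices without planes go back to Huhn \cite{Huh}, and Wille \cite{W} proved a finiteness theorem under a related hypothesis of finite width.

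\begin{lemma}\label{line}
A line with more than $s$ atoms is isomorphic to an interval in a plane of $\cL$.
\end{lemma}
\begin{proof}
Let $[a,b]$ be the line, and put $\pr(x)=(x+a)\cap b=(x\cap b)+a$. This map is monotone, so the image of each chain $\{\pi^j\Lambda_i\}_j$ contains at most one atom of $[a,b]$. Choose an atom $m$ lying in none of these $s$ images. The set $\{x:\pr(x)\ne m\}$ contains the generators of $\cL$ but not $m$, so it is not closed under both operations. By duality we may assume that it contains $x$ and $y$ but not $x+y$. Then $\pr(x)=\pr(y)=a$ and $\pr(x+y)=m$. We may take $x,y\supseteq a$, and we choose such a pair minimal. Both $x$ and $y$ differ from $a$.

Let $x'\supseteq a$ and $y'\supseteq a$ be covered by $x$ and $y$, and put $z=x'+y'$. By minimality, $x+y'$ and $x'+y$ both meet $b$ in $a$. Their sum is $x+y\supseteq m$, so they are distinct covers of $z$, and $z+m$ is a third cover. Thus $[z,x+y]$ is a line. Since $z\cap b=a$, the interval $[z,z+b]$ is a line isomorphic to $[a,b]$. By modularity $(x+y)\cap(z+b)=z+m$. So $[z,x+y+b]$ is a complemented modular lattice of length three with two distinct lines above $z$. A degenerate projective plane has at most one line with three points, so this interval is a plane.
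\end{proof}

\begin{theorem}\label{finite}
The hull $\conv(\Lambda_1,\dots,\Lambda_s)$ is infinite if and only if $\cL$ contains an infinite plane. If $k$ has characteristic zero, then the hull is finite if and only if $\cL$ contains no plane, and in that case it has at most $(ds)^{dN}$ vertices.
\end{theorem}
\begin{proof}
An infinite plane gives infinitely many classes. Conversely, by Lemma \ref{ball} every class is represented in $[\pi^N\Lambda_1,\Lambda_1]$, an interval of length at most $dN$. If $x$ covers $a$, then $a+\pi x\ne x$ by Nakayama's lemma, so $x\subseteq\pi^{-1}a$. The covers of $a$ are therefore the atoms of a complemented modular lattice of length at most $d$. Such a lattice is a product of irreducible projective geometries \cite[Chapter IV]{Bi}. If all planes are finite, then all lines are finite by Lemma \ref{line}. Then each $a$ has finitely many covers, and the hull is finite. If there is no plane, then the factors are points and lines with at most $s$ atoms. Each $a$ then has at most $ds/2$ covers, and there are at most $\sum_{j\le dN}(ds/2)^j\le(ds)^{dN}$ classes.

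Finally, a plane $[a,b]$ consists of subspaces of the $k$-vector space $b/a$. Four of its points in general position identify $b/a$ with $X\otimes k^3$, in such a way that they become the three summands and the diagonal. In characteristic zero they generate $X\otimes U$ for every rational subspace $U\subseteq k^3$. So every plane is infinite.
\end{proof}

\begin{algorithm}[Convex hull, for $k$ finite or of characteristic zero]\label{alg}
\leavevmode
\begin{algorithmic}[1]
\REQUIRE lattices $\Lambda_1,\dots,\Lambda_s$ between $\pi^N\Lambda_1$ and $\Lambda_1$
\ENSURE $\conv(\Lambda_1,\dots,\Lambda_s)$, or the statement that it is infinite
\STATE $C\gets\{\Lambda_1,\dots,\Lambda_s\}$
\REPEAT
\STATE add $\Lambda+\pi^a\Lambda'$ and $\pi^{-a}\Lambda\cap\Lambda'$ to $C$, for all $\Lambda,\Lambda'\in C$ and $0\le a<N$
\STATE if $\operatorname{char}k=0$ and $C$ represents more than $(ds)^{dN}$ classes, return ``infinite''
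\UNTIL{$C$ has not changed}
\RETURN the classes represented in $C$
\end{algorithmic}
\end{algorithm}

As input, a lattice is a matrix over $\Q\subseteq\Q_p$, over $\F_q(t)$, or over $\Q(t)$. Integers are written in binary and polynomials as full lists of coefficients. Thus $N$ is polynomially bounded in the input size.

\begin{corollary}\label{upper}
Over $\Q(t)$, Algorithm \ref{alg} decides whether the hull is finite and computes it if so. Over $\Q_p$ and $\F_q((t))$ it computes the hull in exponential time.
\end{corollary}
\begin{proof}
The first statement follows from Theorem \ref{finite}. For the second, each lattice in $C$ is generated by $d$ vectors modulo $\pi^N\Lambda_1$, so $|C|\le|k|^{Nd^2}$.
\end{proof}

\section{Networks}\label{networks}

In this section we express computations as the spreading of vectors through a graph.

\begin{definition}
A \emph{network} of rank $r$ over $S$ consists of the following data.
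\begin{itemize}
\item A finite simple graph $G$ with at least two edges and no isolated vertex. Each vertex is a \emph{fork} or a \emph{gate}, and gates have degree at least two.
\item Free modules $W_e$ and $Z_v$ of rank $r$ for the edges and vertices, and an isomorphism $W_e\cong Z_v$ whenever $v\in e$.
\item One state, called the \emph{source}. A \emph{state} is a pair $(e,\xi)$ with $\xi\in W_e$ primitive, taken up to a unit factor.
\end{itemize}
\end{definition}

Over any subtree of $G$, such as the star of a vertex, we use the isomorphisms to identify all the modules with $E=S^r$. We write $\xi_e$ and $\xi_v$ for the copies of $\xi\in E$. A set $D$ of states is \emph{closed} if, for every vertex $v$ and primitive $\xi$, the following holds for the states $(e,\xi)$ with $e\ni v$. At a fork, all or none of them are in $D$. At a gate, the number of them outside $D$ is not one. Intersections of closed sets are closed. A state is \emph{reachable} if it lies in the smallest closed set containing the source.

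A \emph{program} over $S$ has finitely many predicates on the primitive vectors of $E$ modulo units, one axiom $P(\xi_0)$, and finitely many rules
\[P_1(g_1\xi)\wedge\dots\wedge P_m(g_m\xi)\Rightarrow P_0(g_0\xi)\quad\text{for all }\xi,\qquad\text{where } m\ge1\text{ and } g_i\in GL(E).\]

\begin{lemma}\label{program}
For every program there is a network of the same rank and of maximal degree at most three, with an edge $e_P$ for each predicate $P$, such that $(e_P,\xi)$ is reachable if and only if $P(\xi)$ is derivable. The graph depends only on which predicates occur in which rules.
\end{lemma}
\begin{proof}
Take a fork for each predicate $P$, with a pendant edge $e_P$ ending in another fork. The axiom gives the source. Take a gate for each rule, and join it to the fork of $P_0$ by one path and to the fork of each premise $P_i$ by two paths. Each path has a fork as its only interior vertex and transports $\xi$ at the gate to $g_i\xi$ at $P_i$. A closed set is then an interpretation of the predicates in which no instance of a rule has exactly one false atom, premises being counted twice. This says exactly that the rules hold.

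Now replace each vertex of degree greater than three by a trivalent tree of vertices of the same kind. Closed sets of the new network restrict to closed sets of the old one. Conversely, closed sets extend. This is clear for forks. For a gate and a given $\xi$, omit the state on a new edge exactly when that edge lies between two old edges whose states are omitted.
\end{proof}

Code the pairs (Turing machine, input) by integers $i\ge0$ in the usual binary way. Fix a deterministic machine that dovetails all these computations. It starts on cell $0$ of a blank tape, never halts, and never moves left of cell $0$. It has a marked state, which it enters on cell $i$ at some time if and only if computation $i$ accepts. If so, this happens within time polynomial in $i$ and in the length of that computation. Let $\Omega_m$ be the set of cells on which the marked state occurs before time $m$, and let $\Omega=\bigcup_m\Omega_m$. Then $\Omega$ is undecidable. Moreover, it is EXPTIME-hard to decide whether $i\in\Omega_{2^n}$, for $n$ in unary and $i<2^n$ in binary.

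Let the \emph{content} of a cell be its tape symbol, together with the machine state if the head is there. The content at time $j+1$ is a function $f(\alpha,\beta,\gamma)$ of the contents of the left neighbor, the cell itself, and the right neighbor at time $j$. Simulating $f$ by Horn rules is a standard device \cite{DEGV}, which we adapt to our rings.

\begin{prop}\label{machine}
\begin{enumerate}[(a)]
\item Let $F=\Q$ and $\tau=2$, or let $F=\F_p(\tau)$ with $\tau$ transcendental. There is a program of rank $3$ over $F$ that derives $\pred{Out}(1,\tau^i,1)$ if and only if $i\in\Omega$.
\item Let $S=R/\pi^n$, and put $\nu(\sum b_j2^j)=\sum b_j\pi^j$ for $b_j\in\{0,1\}$. There is a program of rank $8$ over $S$ that, for $0\le i<2^n$, derives $\pred{Out}(1,\nu(i),0,\dots,0)$ if and only if $i\in\Omega_{2^n}$. Its matrices act by affine maps on $\{1\}\times S^7$, and only they depend on $R$ and $n$.
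\end{enumerate}
\end{prop}
\begin{proof}
(a) Write $(i,j)$ for $(1,\tau^i,\tau^j)$, so that translations of $\Z^2$ are diagonal matrices. The axiom is $\pred{Start}(0,0)$. The rules
\[\pred{Start}(i,j)\Rightarrow\pred{Right}(i+1,j),\qquad\pred{Right}(i,j)\Rightarrow\pred{Right}(i+1,j)\]
and their mirror images for $\pred{Left}$ fill the row $j=0$. We let $\pred{Start}$ imply $\pred{Cell}_{\rm initial}$, and we let $\pred{Left}$ and $\pred{Right}$ each imply $\pred{Cell}_{\rm blank}$. Add the rules
\[\pred{Cell}_\alpha(i-1,j)\wedge\pred{Cell}_\beta(i,j)\wedge\pred{Cell}_\gamma(i+1,j)\Rightarrow\pred{Cell}_{f(\alpha,\beta,\gamma)}(i,j+1).\]
Finally add $\pred{Cell}_\alpha(i,j)\Rightarrow\pred{Out}(i,j)$ for each $\alpha$ containing the marked state, and $\pred{Out}(i,j+1)\Rightarrow\pred{Out}(i,j)$.

(b) The map $\nu:\Z/2^n\to S$ is injective, with $\nu(2i)=\pi\nu(i)$ and $\nu(2i+1)=\pi\nu(i)+1$. We first write rules whose variables range over the subring $O=\Z[(1+\pi)^{\pm1}]$ of $S$:
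\begin{gather*}
\pred{Num}(0),\qquad \pred{Num}(x)\Rightarrow\pred{Num}(\pi x),\qquad\pred{Num}(x)\Rightarrow\pred{Num}(\pi x+1),\\
\pred{Num}(x)\Rightarrow\pred{Succ}(\pi x,\pi x+1),\qquad\pred{Succ}(x,y)\Rightarrow\pred{Succ}(\pi x+1,\pi y),\\
\pred{Pos}(\pi^{n-1}),\qquad\pred{Num}(x)\wedge\pred{Pos}(\pi x)\Rightarrow\pred{Pos}(x).
\end{gather*}
Through $\nu$, they define the set $\Z/2^n$, its successor relation, and its nonzero elements. Add $\pred{Cell}_{\rm initial}(0,0)$ and $\pred{Pos}(x)\Rightarrow\pred{Cell}_{\rm blank}(x,0)$, and the rules
\begin{multline*}
\pred{Succ}(y,y')\wedge\pred{Pos}(y')\wedge\pred{Pos}(x)\wedge\pred{Succ}(x^-,x)\wedge\pred{Succ}(x,x^+)\\
\wedge\pred{Cell}_\alpha(x^-,y)\wedge\pred{Cell}_\beta(x,y)\wedge\pred{Cell}_\gamma(x^+,y)\Rightarrow\pred{Cell}_{f(\alpha,\beta,\gamma)}(x,y').
\end{multline*}
Add also their versions with $x=0$ and $\alpha$ blank, in which $\pred{Pos}(x)$ and the premises involving $x^-$ are deleted. These rules derive exactly the true contents of the first $2^n$ cells at the first $2^n$ times. Indeed, $\pred{Pos}(y')$ keeps time from wrapping around. The last cell reads cell $0$ as its right neighbor, which is harmless because the head never moves left from cell $0$. Finally add $\pred{Cell}_\alpha(x,y)\Rightarrow\pred{Out}(x)$ for each $\alpha$ containing the marked state.

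Give the unary predicates a second argument $0$. Every rule now has the form $\bigwedge_iP_i(L_ib)\Rightarrow P_0(L_0b)$, possibly without premises, where $b\in O^5$ and the $L_i:O^5\to O^2$ are affine. We convert this into a program on vectors $\xi=(1,a,b)\in S\oplus S^2\oplus S^5$. Introduce a predicate $\pred{Zero}$, with the axiom $\pred{Zero}(1,0,0)$. For every predicate $P$, including $\pred{Zero}$, add the rules $P(\xi)\Rightarrow P(g\xi)$, where $g$ replaces one coordinate $b_j$ by $b_j\pm1$ or by $(1+\pi)^{\pm1}b_j$. These maps generate a group acting transitively on $O^5$. Replace each earlier rule by
\[\pred{Zero}(\xi)\wedge\textstyle\bigwedge_iP_i(g_i\xi)\Rightarrow P_0(g_0\xi),\qquad g_i(1,a,b)=(1,a+L_ib,b).\]
All the matrices permute $\{1\}\times O^7$, so nothing is derived outside this set. On it, $\pred{Zero}(1,a,b)$ is derivable exactly when $a=0$, and $P(1,a,b)$ exactly when $P(a)$ was.
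\end{proof}

We next describe reachability at a single vertex $v$ by tensors. Let $\delta(v)$ be the set of edges at $v$. Let $\Gamma_v\subseteq S^{\delta(v)}$ consist of the vectors with sum zero if $v$ is a fork, and of the constant vectors if $v$ is a gate. The module $Q_v=S^{\delta(v)}/\Gamma_v$ is free, and the classes $[e]$ of the basis vectors are primitive. For primitive $\xi\in E$, let $J_v(\xi)$ be the submodule generated by $\m Q_v$ and the classes $[e]$ with $(e,\xi)$ reachable. Put
\[\Theta_v=\{\lambda\otimes\xi\otimes\xi:\xi\text{ primitive},\ \lambda\in J_v(\xi)\}\subseteq Q_v\otimes E\otimes E.\]

\begin{lemma}\label{local}
\begin{enumerate}[(i)]
\item The set $\{(y,\zeta)\in(Q_v\otimes E)\times E:y\otimes\zeta\in\Theta_v\}$ is transverse.
\item For $e\ni v$ and $q\in E\otimes E$, we have $[e]\otimes q\in\Theta_v$ if and only if $q=c\,\xi\otimes\xi$ with $\xi$ primitive and with $c\in\m$ or $(e,\xi)$ reachable. In particular, this condition is the same at both ends of $e$.
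\end{enumerate}
\end{lemma}
\begin{proof}
(i) Scalars can be moved across the tensor sign, so it suffices to consider fibers over primitive vectors. Let $\zeta$ be primitive and $y\otimes\zeta=\lambda\otimes\xi\otimes\xi\in\Theta_v$. Symmetry in the last two factors gives $y=\lambda_0\otimes\zeta$. If $\lambda_0$ is primitive, then $\zeta$ and $\lambda_0$ are unit multiples of $\xi$ and $\lambda$. Otherwise $\lambda_0\in\m Q_v$. In both cases $\lambda_0\in J_v(\zeta)$, so the fiber is the submodule $J_v(\zeta)\otimes\zeta$.

Now let $y$ be primitive. Some functional on $Q_v$ contracts $y$ to a primitive $\eta\in E$. For $\zeta$ in the fiber, $\eta\otimes\zeta$ is symmetric, so $\zeta\in S\eta$. The fiber is thus a nonempty subset of $S\eta$ closed under scalars. Since the ideals of $S$ form a chain, it is a submodule.

(ii) If $[e]\otimes q=\lambda\otimes\xi\otimes\xi$, then $\lambda=c[e]$ and $q=c\,\xi\otimes\xi$ for some $c$. It remains to see that $[e]\in J_v(\xi)$ forces $(e,\xi)$ to be reachable. Reduce modulo $\m$. At a fork we find that $\xi$ is reachable on some edge at $v$. At a gate we find that it is reachable on $e$ or on all the other edges at $v$. Since the reachable states form a closed set, we are done.
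\end{proof}

\section{Constructing hard convex hulls}\label{hard}

We now turn a network into rectangles. Put $W=\bigoplus_eW_e$ and $Z=\bigoplus_vZ_v$. Write $W(v)=\bigoplus_{e\ni v}W_e$, and $Z(e)=Z_u\oplus Z_v$ for $e=uv$. Define
\[A_v=\Gamma_v\otimes E\subseteq W(v),\qquad B_e=\{\xi_u-\xi_v:\xi\in E\}\subseteq Z(e).\]
Let $\cF$ consist of all the rectangles $(A_v,Z_v)$ and $(W_e,B_e)$, the two trivial rectangles, and $(S\eta_{e_0},S\eta_{v_0})$, where $(e_0,\eta)$ is the source and $v_0$ is an end of $e_0$.

\begin{example}
Let $v$ be a fork with edges $e$ and $f=vv'$. Starting from the pair $(\xi_e,\xi_v)$, we add $(\xi_f-\xi_e,\xi_v)\in A_v\times Z_v$ in the first entry and obtain $(\xi_f,\xi_v)$. We then add $(\xi_f,\xi_{v'}-\xi_v)\in W_f\times B_f$ in the second entry and obtain $(\xi_f,\xi_{v'})$. After a trip around a cycle with holonomy $g$, the pair returns as $((g\xi)_e,(g\xi)_v)$. Over a field, if $g\xi$ is not proportional to $\xi$, then no nonzero multiples of the old and new pairs share an entry, so they cannot be added. This is why we obtain the orbit of $\xi$ and not its linear span.
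\end{example}

\begin{prop}\label{simulation}
Let $(e,\xi)$ be a state and $v\in e$, and put $\rho=(A_v+S\xi_e,S\xi_v)$. Then $(e,\xi)$ is reachable if and only if $\rho\in\langle\cF\rangle$. For $S=R/\pi^n$, this holds if and only if $[\Lambda(\rho)]$ lies in the convex hull of $\Lambda(\cF)$.
\end{prop}
\begin{proof}
We first build a transverse set that contains $\cF$. Call $\theta\in W\otimes Z$ \emph{incident} if its component in $W_e\otimes Z_v$ vanishes whenever $v\notin e$. Say that $\theta$ \emph{lives at} $v$ if it is incident and lies in $W(v)\otimes Z$. Using the identifications on the star of $v$, define
\[\sigma_v(w)=\sum_{e\ni v}[e]\otimes w_e\in Q_v\otimes E,\qquad\zeta_v(h)=h_v+\sum_{u\sim v}h_u\in E.\]
Let $\cT$ be the set of tensors $\theta$ that live at some $v$ with $(\sigma_v\otimes\zeta_v)\theta\in\Theta_v$. A nonzero tensor living at two vertices lies in $W_e\otimes Z(e)$ for the edge $e$ between them. By Lemma \ref{local}(ii), membership in $\cT$ can therefore be tested at any vertex where the tensor lives.

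We claim that $T=\{(w,h):w\otimes h\in\cT\}$ is transverse. Being incident is a linear condition. By Lemma \ref{local}(i) it is enough to show that, once a primitive $h$ or a primitive $w$ is fixed, all incident tensors $w\otimes h$ live at a common vertex. For fixed $h$, any $v$ with $h_v$ primitive will do. For fixed $w$, choose $e$ with $w_e$ primitive, and choose $f\ne e$ such that the ideal generated by the coordinates of $w_f$ is as large as possible. Since $G$ is simple, we can write $e=uv$ with $u\notin f$. If $w\otimes h$ is incident, then $h\in Z(e)$ and $w_f\otimes h_u=0$. By the choice of $f$, we have $w_{f'}\otimes h_u=0$ for all $f'\ne e$. Hence $w\otimes h$ lives at $v$, and the claim follows.

The set $T$ contains the rectangles in $\cF$, because $\sigma_v(A_v)=0$, because $\zeta_v(B_e)=0$ for $v\in e$, and because the source is reachable. For $v\in e$ and primitive $\xi$, Lemma \ref{local}(ii) gives
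\begin{equation}\label{cell}
\begin{gathered}
(\xi_e,\xi_v)\in T\iff(e,\xi)\text{ is reachable},\\
(y_e,\xi_v)\in T\ \text{ or }\ (\xi_e,y_v)\in T\ \Longrightarrow\ y\in S\xi.
\end{gathered}
\end{equation}
By Lemmas \ref{smallest} and \ref{lift}, each of the two conditions on $\rho$ implies $\rho\subseteq T$, and hence that $(e,\xi)$ is reachable.

Conversely, let $T_0\subseteq T$ be the union of the rectangles in $\langle\cF\rangle$, and let $D$ be the set of states $(e,\xi)$ with $(\xi_e,\xi_v)\in T_0$. This does not depend on the end $v$, since $W_e\times B_e\subseteq T_0$. The set $D$ contains the source, and it is closed since $A_v\times Z_v\subseteq T_0$. So if $(e,\xi)$ is reachable, some $(X,Y)\in\langle\cF\rangle$ contains $(\xi_e,\xi_v)$. The rectangle
\[\bigl((X,Y)\wedge(W_e,B_e)\bigr)\vee(A_v,Z_v)=\bigl(A_v+(X\cap W_e),\ (Y+B_e)\cap Z_v\bigr)\]
contains this pair and lies in $T$. By \eqref{cell} it equals $\rho$. Thus $\rho\in\langle\cF\rangle$, and $[\Lambda(\rho)]$ lies in the hull.
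\end{proof}

We call a convex set \emph{undecidable} if there is a computable sequence of vertices whose $i$th term lies in the set exactly when $i\in\Omega$. Our vertices will be specified by subspaces or filtrations over a field $F$ as in Proposition \ref{machine}(a). Note that $k$ contains such a field if and only if it is not algebraic over a finite field.

\begin{theorem}\label{undecidable}
Suppose that $k$ is not algebraic over a finite field, and let $d\ge30$. Then some finite set of vertices in the closed star of a vertex of $\B_d$ has undecidable convex hull. In particular, there is a finite family $\mathcal U$ of subspaces of $\Q^{30}$ for which membership in $\langle\mathcal U\rangle$ is undecidable.
\end{theorem}
\begin{proof}
Take the network over $F\subseteq k$ given by Proposition \ref{machine}(a) and Lemma \ref{program}. Proposition \ref{simulation} and Lemma \ref{ball}(ii) prove the theorem for $d=\dim W+\dim Z$.

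To lower the dimension, note that $\dim W(v)\le9$ and $\dim Z(e)=6$. As $F$ is infinite, there are linear maps $W\to F^{d-12}$ and $Z\to F^{12}$ that are injective on every $W(u)+W(v)$ and on every $Z(e)+Z(f)$. They are then injective on the sets $\bigcup_vW(v)$ and $\bigcup_eZ(e)$. Over a field, every pair in $T$ with two nonzero entries lies in the product of these two sets. So the images of these pairs, together with all pairs having a zero entry, form a transverse set in $F^{d-12}\times F^{12}$. It contains the images of the rectangles in $\cF$ and satisfies \eqref{cell}. The part of the proof of Proposition \ref{simulation} following \eqref{cell} shows that the image of $\rho$ lies in the closure of the image of $\cF$ exactly when its state is reachable.
\end{proof}

\begin{theorem}\label{exptime}
There are absolute constants $d_0$ and $s$ with the following property. Let $K$ be $\Q_p$ or $\F_q((t))$, and fix $d\ge d_0$. Given lattices $\Lambda,\Lambda_1,\dots,\Lambda_s$ in $K^d$, it is EXPTIME-complete to decide whether $[\Lambda]\in\conv(\Lambda_1,\dots,\Lambda_s)$.
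\end{theorem}
\begin{proof}
The upper bound is Corollary \ref{upper}. For the lower bound, apply Proposition \ref{simulation} to the network over $R/\pi^n$ given by Proposition \ref{machine}(b). Its graph and rank are fixed, and hence so are $s=|\cF|$ and $d_0=\operatorname{rank}W+\operatorname{rank}Z$. Bases for the lattices $\Lambda(\cF)$ and $\Lambda(\rho)$ are found from $n$ and $i$ by linear algebra over $R/\pi^n$, in time polynomial in $n$. This reduces the question whether $i\in\Omega_{2^n}$ to membership. For $d>d_0$, add a free summand to $W$ and keep the same set $\cT$. The resulting set $T$ is still transverse.
\end{proof}

\begin{remark}
By the time hierarchy theorem, there is an $\varepsilon>0$ such that no algorithm solves this problem in time $2^{m^\varepsilon}$ on inputs of size $m$. For the min-convex hull, membership takes polynomial time: one compares $\Lambda$ with the intersection of the smallest multiples of the $\Lambda_i$ that contain it.
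\end{remark}

\section{Convex triangles}\label{triangle-section}

The hull of two vertices or two chambers is a polytope in an apartment. We now show that the difficulty begins with three.

\begin{theorem}\label{triangles}
\begin{enumerate}[(a)]
\item Suppose that $k$ is not algebraic over a finite field. For all large $d$, there are three chambers of $\B_d$ with a common vertex whose convex hull is undecidable.
\item If moreover $K$ and $k$ have the same characteristic, then for all large $d$ there are three vertices of $\B_d$ whose convex hull is undecidable.
\item Fix a prime $p$, and let $d$ be part of the input. It is EXPTIME-complete to decide whether a subspace of $\F_p^d$ arises from three given flags by sums and intersections.
\end{enumerate}
\end{theorem}

The plan is to split each $A_v$ and each $B_e$ into three parts, one for each flag. Nesting the parts into flags creates many new pairs, and we must show that they produce no new states. Fix a network over a field $F$, with a chosen output edge.

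\subsection{Three flags}

Subdivide each edge of $G$ into a path of $99$ edges, using forks. This does not affect reachability. From now on vertices, edges, distances, and the spaces $W,Z,A_v,B_e$ refer to the subdivided graph. Orient each path, and give its $i$th vertex and the edge after that vertex the \emph{color} $i\in\Z/3$. The original vertices have color $0$. Move the source to an edge $e_0$ of color $0$ with an end $v_0$ of color $0$. Choose on the output path an edge $e_1$ of color $1$ with an end $v_1$ of color $1$.

We define three linear orders $<_l$, for $l\in\Z/3$, on the vertices, and in the same way on the edges. In $<_l$, color $l+1$ comes first, then color $l+2$, and then color $l$. Within color $l$, we choose $<_l$ freely and let the other two orders be its reverse. We make $v_l$ and $e_l$ maximal in $<_l$ for $l=0,1$. By inspection:
\begin{equation}\label{orders}
\begin{gathered}
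\text{no element is above another in all three orders;}\\
\text{if $j$ is above $v$ in the order $<_l$ only, then $j$ has color $l$.}
\end{gathered}
\end{equation}

Form $W'$ from $W$ by adjoining three copies $A_v^0,A_v^1,A_v^2$ of each $A_v$, subject to the relations $\alpha^0+\alpha^1+\alpha^2=\alpha$ for $\alpha\in A_v$. Put $A^l=\bigoplus_vA^l_v$. Then $W'=W\oplus A^l\oplus A^m$ for $l\ne m$. Form $Z'$, $B^l_e$, and $B^l$ from $Z$ and the $B_e$ in the same way. Define rectangles in $W'\times Z'$ by
\[\rho_l(v)=\Bigl(\sum_{j\le_lv}A^l_j,\ B^l+\sum_{j\ge_lv}Z_j\Bigr),\qquad\rho_l(e)=\Bigl(A^l+\sum_{f\ge_le}W_f,\ \sum_{f\le_le}B^l_f\Bigr).\]
For fixed $l$ these form a chain: first the $\rho_l(v)$ with $v$ increasing, and then the $\rho_l(e)$ with $e$ decreasing. For $l=0,1$ and nonzero $\xi$, the rectangle
\[\kappa_l(\xi)=(A^l+F\xi_{e_l},\ B^l+F\xi_{v_l})\]
lies between the consecutive terms $\rho_l(v_l)=(A^l,B^l+Z_{v_l})$ and $\rho_l(e_l)=(A^l+W_{e_l},B^l)$. Insert $\kappa_0(\eta)$ into chain $0$, where $(e_0,\eta)$ is the source. Let $\cF'$ be the union of the three chains.

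By \eqref{orders} we have
\begin{equation}\label{joins}
\bigvee_l\rho_l(v)=(\hat A_v,Z_v),\qquad\bigwedge_l\rho_l(e)=(W_e,\hat B_e),
\end{equation}
where $\hat A_v=\sum_l\sum_{j\le_lv}A_j^l$ and $\hat B_e=\sum_l\sum_{f\le_le}B^l_f$. An element $\sum_{j,l}(\alpha_{j,l})^l$, with $\alpha_{j,l}\in A_j$, lies in $W$ exactly when $\alpha_{j,0}=\alpha_{j,1}=\alpha_{j,2}$ for all $j$. Hence $\hat A_v\cap W=A_v$. Since color $m$ is on top in $<_m$, we also get
\begin{equation}\label{missing}
(\hat A_u+\hat A_v)\cap W\subseteq\sum_{j\text{ not of color }m}A_j\qquad\text{if neither $u$ nor $v$ has color $m$.}
\end{equation}
The same statements hold for the spaces $\hat B_e$.

\subsection{A transverse set containing the flags}

For an original vertex $c$, let $O_c$ be the tree consisting of $c$ and the edges and interior vertices of the paths at $c$. Identify all spaces over $O_c$ with $E$. Let $Q_c$ and $\Theta_c$ be those of the original network, and for $e\in O_c$ let $[e]\in Q_c$ be the class of the original edge containing $e$. We now put
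\[\sigma_c(x)=\sum_{e\in O_c}[e]\otimes x_e,\qquad\zeta_c(z)=\sum_{v\in O_c}z_v.\]
For $v\in O_c$, the kernel of $\sigma_c$ on $W(v)$ is $A_v$. If both ends of $e$ are in $O_c$, the kernel of $\zeta_c$ on $Z(e)$ is $B_e$.

Call $(x,z)\in W\times Z$ \emph{legal} if it is supported in some $O_c$ and $\sigma_c(x)\otimes\zeta_c(z)\in\Theta_c$. By Lemma \ref{local}(ii), this can be tested with any $c$ for which $O_c$ contains the supports. Say that $c$ \emph{serves} a vertex or edge if the ball of radius $20$ about it lies in $O_c$. A nearest original vertex always does.

Our transverse set will be a union of five pieces. For $w\in W'$, let $U(w)=\{v:w\in\hat A_v+W(v)\}$. For $v\in U(w)$ choose $y_v\in W(v)$ with $w-y_v\in\hat A_v$; it is unique modulo $A_v$. Let $H$ be the set of $(w,z)\in W'\times Z$ such that $\supp z\subseteq U(w)$ and
\begin{equation}\label{H}
\sigma_c(y_v)\otimes\zeta_c(z)\in\Theta_c\qquad\text{for all $v\in\supp z$ and all $c$ serving $v$.}
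\end{equation}
Define $H^\top\subseteq W\times Z'$ symmetrically, exchanging the roles of vertices and edges, of $A$ and $B$, and of $\sigma$ and $\zeta$.

\begin{lemma}\label{Hlemma}
The set $H$ is transverse in $W'\times Z$, and $H^\top$ is transverse in $W\times Z'$.
\end{lemma}
\begin{proof}
For fixed $z$, the condition $\supp z\subseteq U(w)$ defines a subspace on which each $\sigma_c(y_v)$ is linear in $w$. So the fiber is a subspace by Lemma \ref{local}(i).

Now fix $w$. If $y_v\in A_v$ for all $v\in U(w)$, the fiber consists of all $z$ supported in $U(w)$. Otherwise choose $u\in U(w)$ with $y_u\notin A_u$, and let $c$ serve $u$, so that $\sigma_c(y_u)\ne0$. Let $v\in U(w)$, and let $m$ be the color of neither $u$ nor $v$. Delete the vertices of color $m$. The remaining components $C$ have diameter at most $4$, and the subspaces $\sum_{j\in C}W(j)$ for different $C$ are independent. Let $C$ be the component of $u$, and apply \eqref{missing} to $y_u-y_v$. If $v\notin C$, we get $y_u\in\sum_{j\in C}A_j$, contradicting $\sigma_c(y_u)\ne0$. So $v\in C$ and $y_u-y_v\in\sum_{j\in C}A_j$, whence $\sigma_c(y_v)=\sigma_c(y_u)$.

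Thus $U(w)$ lies within distance $4$ of $u$. For $z$ supported in $U(w)$, each condition in \eqref{H} says that $(y_v,z)$ is legal, and so it is equivalent to $\sigma_c(y_u)\otimes\zeta_c(z)\in\Theta_c$. By Lemma \ref{local}(i) this defines a subspace. The proof for $H^\top$ is the same, because deleting the edges of one color also leaves components of diameter at most $4$.
\end{proof}

The other three pieces are sets $M_l\subseteq(W\oplus A^l)\times(Z\oplus B^l)$. Fix $l$, and write
\[w=x+\sum_j\alpha_j^l,\qquad h=z+\sum_f\beta_f^l,\qquad\text{with }x\in W,\ \alpha_j\in A_j,\ z\in Z,\ \beta_f\in B_f.\]
We first impose two bilinear conditions.
\begin{enumerate}
\item[(M1)] We have $\alpha_j\otimes z_v=0$ whenever $j$ is above $v$ in $<_l$ and in a second order. Likewise $x_e\otimes\beta_f=0$ whenever $f$ is above $e$ in $<_l$ and in a second order.
\item[(M2)] The tensor $\theta=x\otimes z+\sum_{j>_lv}\alpha_j\otimes z_v+\sum_{f>_le}x_e\otimes\beta_f\in W\otimes Z$ is incident.
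\end{enumerate}
By (M1) and \eqref{orders}, only $j$ and $f$ of color $l$ contribute to $\theta$. Let $\bar W$ and $\bar Z$ be the quotients of $W$ and $Z$ by the $A_j$ and $B_f$ of color $l$. Then the image of $\theta$ in $\bar W\otimes\bar Z$ is $\bar x\otimes\bar z$.

Partition the edges into \emph{blocks}, namely the sets $\delta(j)$ for $j$ of color $l$ and the remaining single edges. Partition the vertices into blocks, namely the connected components for the edges of color $l$. Blocks have diameter at most $2$, and $\bar W$ and $\bar Z$ are direct sums over the blocks. Let $x^\circ$ be obtained from $x$ by erasing the blocks on which $\bar x$ vanishes, and define $z^\circ$ likewise. Since $\theta$ is incident, every block on which $\bar x\ne0$ touches every block on which $\bar z\ne0$. So if $\bar x$ and $\bar z$ are both nonzero, all these blocks lie in a set of diameter at most $6$. We define $M_l$ by (M1), (M2), and a third condition.
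\begin{enumerate}
\item[(M3)] Either $\bar x=0$, or $\bar z=0$, or $(x^\circ,z^\circ)$ is legal.
\end{enumerate}

\begin{lemma}\label{Mlemma}
The set $M_l$ is transverse in $(W\oplus A^l)\times(Z\oplus B^l)$ and contains the rectangles of chain $l$. It agrees with $H$ on $(W\oplus A^l)\times Z$ and with $H^\top$ on $W\times(Z\oplus B^l)$.
\end{lemma}
\begin{proof}
Fix $h$. Conditions (M1) and (M2) define a subspace of vectors $w$. If $\bar z=0$, this is the fiber. Otherwise let $c$ serve a vertex $v\in\supp z^\circ$. For every $w$ in the subspace, $x^\circ$ is supported on the blocks touching the block of $v$. Since $\sigma_c$ kills the $A_j$ in these blocks, $\sigma_c(x^\circ)$ is linear in $w$. So (M3) defines a subspace by Lemma \ref{local}(i). Fibers over $w$ are symmetric.

For a pair in $\rho_l(v)$, $\rho_l(e)$, or (when $l=0$) $\kappa_0(\eta)$, all the products $\alpha_j\otimes z_{v'}$ with $j>_lv'$ and $x_{e'}\otimes\beta_f$ with $f>_le'$ vanish. For $\kappa_0(\eta)$ this uses the maximality of $v_0$ and $e_0$. So (M1) holds and $\theta=x\otimes z$. In the first case $x=0$, and in the second $z=0$. In the third, $(x,z)\in F\eta_{e_0}\times F\eta_{v_0}$ is incident and legal. Hence the pair lies in $M_l$.

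Finally let $h=z\in Z$ be nonzero, and let $v\in\supp z$. Condition (M1) at $v$ says that each $j$ with $\alpha_j\ne0$ satisfies $j\le_lv$ or lies below $v$ in both other orders. This is equivalent to $w\in W+\hat A_v$. In that case $w$ is congruent modulo $\hat A_v$ to
\[y_v=x+\sum_{j>_lv}\alpha_j,\]
and (M2) at $v$ says that $y_v\in W(v)$. As $\hat A_v\cap W=A_v\subseteq W(v)$, conditions (M1) and (M2) together are equivalent to $\supp z\subseteq U(w)$. Assume that they hold, and let $c$ serve $v$. Then $\bar y_v=\bar x$, so $x^\circ$ is supported on the blocks meeting $\delta(v)$ and $\sigma_c(y_v)=\sigma_c(x^\circ)$. If $\bar x=0$, both \eqref{H} and (M3) hold. Otherwise all vertices of $\supp z$ touch one block of edges, so $\supp z$ has diameter at most $2$ and $\zeta_c(z)=\zeta_c(z^\circ)$. Again \eqref{H} is equivalent to (M3). The comparison with $H^\top$ is symmetric.
\end{proof}

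\begin{prop}\label{flags}
The set $T'=H\cup H^\top\cup M_0\cup M_1\cup M_2$ is transverse in $W'\times Z'$ and contains the rectangles in $\cF'$. The following are equivalent: $(e_1,\xi)$ is reachable; $\kappa_1(\xi)\in\langle\cF'\rangle$; $\kappa_1(\xi)\subseteq T'$.
\end{prop}
\begin{proof}
By Lemma \ref{Mlemma}, the five pieces agree wherever their domains overlap. So the fiber of $T'$ over $h$ is the fiber of $H$ if $h\in Z$, the fiber of $M_l$ if $h\in(Z\oplus B^l)\setminus Z$, and the fiber of $H^\top$ otherwise. By Lemmas \ref{Hlemma} and \ref{Mlemma} it is a subspace. Fibers over $w$ are symmetric. Thus $T'$ is transverse, and it contains $\cF'$ and hence $\langle\cF'\rangle$. By \eqref{H} and Lemma \ref{local}(ii), it satisfies \eqref{cell}. So the second condition implies the third, and the third implies the first.

By \eqref{joins}, the union of the rectangles in $\langle\cF'\rangle$ is a transverse set containing all $A_v\times Z_v$, all $W_e\times B_e$, and the source pair. Suppose that $(e_1,\xi)$ is reachable. As in Proposition \ref{simulation}, some $\rho\in\langle\cF'\rangle$ then contains $(\xi_{e_1},\xi_{v_1})$. The rectangle $(\rho\wedge\rho_1(e_1))\vee\rho_1(v_1)$ also contains this pair. It has the form $(A^1+X,B^1+Y)$ with $X\subseteq W_{e_1}$ and $Y\subseteq Z_{v_1}$. By \eqref{cell} it equals $\kappa_1(\xi)$.
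\end{proof}

\begin{proof}[Proof of Theorem \ref{triangles}]
Regard the three chains as flags in $W'\oplus Z'^*=F^d$. We may increase $d$ by enlarging $W'$ and adding the pairs $(w,0)$ to $T'$.

(a) Use the network of Proposition \ref{machine}(a). Complete each flag as follows: between consecutive terms $(X,Y)\le(X',Y')$, first shrink $Y$ to $Y'$ and then enlarge $X$ to $X'$, one dimension at a time. Each new rectangle is a subset of an old one, so it lies in $T'$, and Proposition \ref{flags} still holds. The three complete flags give three chambers at $[R^d]$, and Lemma \ref{ball}(ii) concludes.

(b) In equal characteristic, $F$ lifts to a subfield of $R$. Consider increasing filtrations $\Phi=(\Phi_i)_{i\in\Z}$ of $F^d$ that start at $0$ and end at $F^d$, and send $\Phi$ to the lattice $\sum_i\pi^iR\,\Phi_i$. Any two filtrations have a common adapted basis. Hence this map is injective and carries termwise sums, termwise intersections, and shifts to sums, intersections, and scalings.

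Choose filtrations $\Phi^l$ whose terms are the members of chain $l$, as follows. Let $\Phi^0_i=0$ for $i\le0$ and $\Phi^0_i=F^d$ for $i\ge m$. Let $\Phi^1_i=\rho_1(v_1)$ for $-m\le i\le0$ and $\Phi^1_i=\rho_1(e_1)$ for $1\le i\le m+1$. The filtration $\Phi^2$ may be indexed in any way. The convex hull of these three vertices contains the filtrations
\[\Psi^-_i=\Phi^1_i+(\Phi^1_{i+1}\cap\Phi^0_i),\qquad\Psi^+_i=\Phi^1_i+(\Phi^1_{i+1}\cap\Phi^0_{i+m}).\]
Both equal $\Phi^1_i$ for $i<0$ and $\Phi^1_{i+1}$ for $i>0$, while $\Psi^-_0=\rho_1(v_1)$ and $\Psi^+_0=\rho_1(e_1)$. Let $\Psi(\xi)$ be the filtration with the same terms for $i\ne0$ and with $\kappa_1(\xi)$ at $i=0$.

Every term of every filtration in the hull belongs to $\langle\cF'\rangle$. So if $\Psi(\xi)$ is in the hull, then $\kappa_1(\xi)\in\langle\cF'\rangle$. Conversely, suppose that $\kappa_1(\xi)$ is an expression in members of the three chains. Evaluating that expression on suitable shifts of the $\Phi^l$ gives a filtration $\Xi$ in the hull with $\Xi_0=\kappa_1(\xi)$. Then $\Psi(\xi)=(\Xi\cap\Psi^+)+\Psi^-$ is in the hull. By Propositions \ref{flags} and \ref{machine}(a), the hull is undecidable.

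(c) There are at most $p^{d^2}$ subspaces, so the closure can be listed in exponential time. For hardness, take the program of Proposition \ref{machine}(b) over $S=\F_p[t]/t^n$. Its maps are affine on $S^7=\F_p^{7n}$, so it is also a program of rank $7n+1$ over $\F_p$. The flags of Proposition \ref{flags} for the corresponding network are built in time polynomial in $n$.
\end{proof}

\begin{remark}
One can approach a convex triangle from inside by taking min-convex and max-convex hulls in turn. Each round gives a finite set, which the algorithm of \cite{Z} realizes as a tropical polytope, and the rounds exhaust the triangle. For the triangle of Theorem \ref{triangles}(b), no computable function of a vertex bounds the round in which that vertex appears.
\end{remark}

\begin{remark}
We have not tried to optimize the dimensions. We do not know the least $d$ for which Theorem \ref{undecidable} holds, nor whether one can take $s=3$ in Theorem \ref{exptime}.
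\end{remark}

\end{document}
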